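\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathbb{O}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\tT}{\widetilde{\mathrm{T}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\kC}{\mathcal{C}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kN}{\mathcal{N}}
\newcommand{\e}{\epsilon}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{Def}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\title[Strict inequalities on graphs of bounded degree]{Strict inequalities in First-passage percolation on graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The van den Berg--Kesten inequality says that a more variable edge distribution gives a strictly smaller mean passage time per unit distance. Gorski showed that it can hold on a graph only if the graph admits detours, and that this condition suffices for graphs of strict polynomial growth and for quasi-trees. We prove that it suffices for every graph of bounded degree. With no geometric condition, we prove that the inequality is strict whenever the two means differ, and that optimal paths use every set of weights of positive probability linearly often.
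\end{abstract}
\maketitle

\section{Introduction}
First-passage percolation (FPP) gives independent random lengths to the edges of a graph and studies the resulting metric. Its mean can almost never be computed, so a basic problem is to compare the means for two edge distributions. A weak inequality usually follows from a coupling. A strict one is harder, because optimal paths might avoid the weights at which the two distributions differ. On $\Z^d$ this was ruled out by van den Berg and Kesten \cite{BK93}. Their proof and its extensions rely on a coarse-graining of the graph, which is not available in general. This paper settles the problem for all graphs of bounded degree. A general account of FPP can be found in \cite{ADH}.

\subsection{The setting of the model}
Let $G=(V,E)$ be an infinite connected simple graph with degrees at most $\Delta$ and graph distance $\dd$. All paths are finite and self-avoiding, and we view a path as a set of vertices or of edges as convenient. A path is {\it straight} if its number of edges equals the distance between its endpoints.

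Let $\tau=\{\tau_e\}_{e\in E}$ be i.i.d.\ with distribution $F$ on $[0,\infty)$. We write $a$ and $b\le\infty$ for the infimum and the supremum of the support of $F$. Put
$$\T(\pi)=\sum_{e\in\pi}\tau_e,\qquad \T(x,y)=\inf_{\pi:x\to y}\T(\pi).$$
Paths attaining the infimum are {\it optimal}, and $\O(x,y)$ is the set of these paths. For a second distribution $\widetilde F$ on $[0,\infty)$ we write $\tT$.

In bond percolation $\P_p$ on $G$, let $\kC(o)$ be the set of vertices joined to $o$ by an open path, and $\vec\kC(o)$ the set of those joined to $o$ by an open straight path. Set
$$p_*=\sup\Big\{p\in[0,1]:\ \lim_{n\to\infty}\sup_{o\in V}\P_p(\sharp\kC(o)\ge n)=0\Big\},$$
and define $\vec p_*$ in the same way from $\vec\kC$. Counting paths gives $\vec p_*\ge p_*\ge1/\Delta$. On a transitive graph $p_*$ is the usual critical probability, and on $\Z^d$ the number $\vec p_*$ is that of oriented percolation. So the next definition extends the one in \cite{BK93}.

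\begin{Def}
$F$ is useful if $a=0$ and $F(\{0\})<p_*$, or if $a>0$ and $F(\{a\})<\vec p_*$.
\end{Def}
In particular, a distribution with no atom at $a$ is useful on every $G$.

Suppose that $F$ and $\widetilde F$ have finite means. Then $\widetilde F$ is {\it more variable} than $F$ if $\int\phi\,d\widetilde F\le\int\phi\,dF$ for every concave non-decreasing $\phi:\mathbb R\to\mathbb R$. This covers stochastically smaller distributions and mean-preserving spreads. We are interested in the strict inequality
\begin{equation}\label{strict}
\liminf_{\dd(x,y)\to\infty}\frac{\E\T(x,y)-\E\tT(x,y)}{\dd(x,y)}>0 .
\end{equation}

\subsection{Overview}
On $\Z^d$, $d\ge2$, van den Berg and Kesten \cite{BK93} proved the strict inequality between time constants when $F$ is useful and $\widetilde F\neq F$ is more variable. Marchand \cite{Mar} weakened the usefulness assumption in the plane. Their resampling method also shows that optimal paths in $\Z^d$ meet prescribed local configurations: see Andjel and Vares \cite{AV} and Jacquet \cite{Jac}. Nakajima \cite{Nak} refined it to find the order of the largest weight on an optimal path.

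General graphs were taken up by Gorski \cite{Gor}, who introduced the following notions.

\begin{Def}
$G$ has the van den Berg--Kesten property if \eqref{strict} holds whenever $F\ne\widetilde F$ have finite means, $F$ is useful and $\widetilde F$ is more variable than $F$.

An $\e$-detour of a path $\pi$ is a path $\pi'\ne\pi$ with the same endpoints whose edge set satisfies $\sharp(\pi'\setminus\pi)\le(1+\e)\,\sharp(\pi\setminus\pi')$. The graph admits detours if, for each $\e>0$, all sufficiently long paths have an $\e$-detour.
\end{Def}

He proved that the first property implies the second. He obtained the converse for two classes: graphs of strict polynomial growth, and graphs quasi-isometric to a tree. For the same two classes he proved \eqref{strict} under strict stochastic domination, and showed that optimal paths use each set of weights of positive probability linearly often in expectation. To our knowledge these statements have remained open for general graphs of bounded degree, and even for general Cayley graphs. The obstacle is the Peierls argument. A ball of radius $L$ is atypical with probability $e^{-cL}$, but a path can leave it in $e^{CL}$ different ways.

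\subsection{Main results}
We begin with the characterization.

\begin{thm}\label{thm1}
An infinite connected graph of bounded degree has the van den Berg--Kesten property if and only if it admits detours.
\end{thm}

Detours are needed only when the two means agree.

\begin{thm}\label{thm2}
Let $G$ be any infinite connected graph of bounded degree. Suppose that $F$ is useful with finite mean, and that $\widetilde F$ is more variable than $F$ and has a strictly smaller mean. Then \eqref{strict} holds.
\end{thm}

This applies whenever $F$ stochastically dominates $\widetilde F\ne F$. The last theorem concerns the weights on optimal paths.

\begin{thm}\label{thm3}
Let $G$ be any infinite connected graph of bounded degree, and let $F$ be useful with finite mean. For every Borel set $A$ with $F(A)>0$, there is $c>0$ such that
$$\lim_{\dd(x,y)\to\infty}\P\Big(\min_{\pi\in\O(x,y)}\sharp\{e\in\pi:\tau_e\in A\}\ge c\,\dd(x,y)\Big)=1 .$$
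\end{thm}

\begin{remark}
In \cite{Gor}, $F$ is assumed to be exponential-subcritical. This is usefulness with thresholds defined by exponential decay, uniformly in $o$, of the tail of the radius of $\kC(o)$ or $\vec\kC(o)$. It clearly implies our condition, and by Proposition~\ref{decay} the two are equivalent.
\end{remark}

\begin{remark}
Here are two families covered by Theorem~\ref{thm1}. It is enough to find detours for a path that is the only straight path between its endpoints.

In a Cartesian product of two connected graphs, each having an edge, such a path moves in one factor only. A parallel copy gives an edge-disjoint path with two more edges. So, for instance, the product of a regular tree with $\Z$ has the van den Berg--Kesten property.

Next, join all pairs of vertices at distance at most $2$ in a graph $H$. In the new graph, such a path of length $k\ge2$ has the form $(x_0,x_2,\dots,x_{2k})$ with $(x_0,x_1,\dots,x_{2k})$ straight in $H$. Then $(x_0,x_1,x_3,\dots,x_{2k-1},x_{2k})$ is a $(1/k)$-detour. Hence every infinite finitely generated group has a Cayley graph with the van den Berg--Kesten property.
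\end{remark}

\subsection{Notation and terminology}
\begin{itemize}
\item $N=\dd(x,y)$. All estimates are uniform in $x\ne y$. The positive constants $c,C$ do not depend on $x,y$, and their values vary.
\item $\sharp\pi$ is the number of edges of a path $\pi$, and $\langle u,v\rangle$ is the edge joining $u$ and $v$.
\item $B(o,n)$ is the subgraph induced by the vertices within distance $n$ of $o$. It has at most $\vv(n)=\Delta^{n+2}$ vertices and at most $\vv(n)$ edges.
\item We use three standard inequalities for product measures. By the Harris inequality, two decreasing functions are non-negatively correlated. By the BK inequality, the probability that increasing events occur on disjoint sets of edges is at most the product of their probabilities. (For both, see \cite[Chapter 2]{Gri}.) The Efron--Stein inequality \cite[Theorem 3.1]{BLM} reads ${\rm Var}(f)\le\sum_e\E[(f^{e}-f)_+^2]$, where $f^e$ is $f$ with the coordinate $e$ resampled.
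\end{itemize}

\subsection{Heuristics and Reader's guide}
We follow the scheme of the lower bound in \cite[Section 3]{Nak}, which builds on \cite{BK93}. There a box crossed by the optimal path is resampled so that it contains fast roads, interrupted at regular intervals by marked edges and surrounded by slow ones. The passage time drops so much that every new optimal path must run a long way on a road, and hence over a marked edge. This bounds the mean number of marked edges on the optimal path from below. Raising their weights and applying a concentration bound then gives a statement with high probability.

The new point is that the road can be placed without boxes. Take a subpath of the optimal path that is maximal among those whose endpoints are within distance $L$, and join its endpoints by a straight path. Maximality keeps the rest of the optimal path away from the middle of this road, in any graph. The only other inputs are that the subpath is slow and that the weights nearby are not huge. Both can be checked along the optimal path itself, so no coarse-graining is needed.

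Section~\ref{sec2} provides these two inputs. Section~\ref{sec31} deduces the theorems from Lemma~\ref{mean}. The roads are located in Section~\ref{sec32} and built in Sections~\ref{sec33}--\ref{sec35}. The case $b=\infty$ is the easiest.

\section{Proof for the basic estimates}\label{sec2}
\subsection{Exponential decay of the cluster size}
On a graph of exponential growth, exponential decay of the radius does not directly bound the mean size of a cluster. We obtain such a bound by adapting the stochastic comparison of Vanneuville \cite{Van} to straight paths.

\begin{prop}\label{decay}
If $p<p_*$, there is $c>0$ such that $\P_p(\sharp\kC(o)\ge n)\le2e^{-cn}$ for all $o$ and $n$. The same holds for $\vec\kC(o)$ if $p<\vec p_*$.
\end{prop}
\begin{proof}
We write $\kC$ for the cluster in either case. Take $p'$ strictly between $p$ and the threshold. Let $\mathbf P$ be the law of percolation at $p'$ together with independent marks on the vertices, each present with probability $\lambda$. For every $k$,
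$$m:=\sup_v\mathbf P(\kC(v)\text{ contains a mark})\le\lambda k+\sup_v\P_{p'}(\sharp\kC(v)\ge k).$$
So we can fix $\lambda\in(0,1)$ with $m\le1/2$ and $p'(1-m)\ge p$.

Fix $o$. In the first case, call every step from a vertex $u$ to a neighbour $v$ {\it allowed}. In the second case, allow it only if $\dd(o,v)=\dd(o,u)+1$. Then $\kC(o)$ is the set reached from $o$ by open allowed steps. The set reached in this way from any other vertex $v$ is contained in $\kC(v)$. Let $\kE$ be the event that $\kC(o)$ contains no mark.

We explore $\kC(o)$, starting from $S=\{o\}$. As long as $\sharp S<n$ and some unexamined edge gives an allowed step from $u\in S$ to $v\notin S$, we examine the first such edge $e$ in a fixed order, and add $v$ to $S$ if $e$ is open. Let $H$ be the history just before $e$ is examined. Let $\kE_0$ and $\kE_1$ be the events that $\kE$ holds when $e$ is forced to be closed and open, respectively. Let $\kE'$ be the event that no mark is reached from $v$ by open allowed steps avoiding $S$.

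By considering the last visit to $S$ of a path from $o$ to a mark, we see that $\kE_0\cap\kE'\subset\kE_1$ on $H$. All examined edges touch $S$, so $\mathbf P(\kE'|H)\ge1-m$. The events $\kE_0$ and $\kE'$ are decreasing and $\kE\subset\kE_0$. The Harris inequality therefore gives
$$\mathbf P(e\text{ is open}\,|\,H\cap\kE)=p'\,\frac{\mathbf P(\kE_1|H)}{\mathbf P(\kE|H)}\ge p'(1-m)\ge p .$$

Now simulate the exploration under $\mathbf P(\cdot|\kE)$ with i.i.d.\ uniform variables $U_e$ on $[0,1]$, declaring $e$ open when $U_e$ is at most this conditional probability. If it stops with $\sharp S<n$, then $U_e>p$ for all allowed steps out of $S$. In that case the cluster of $o$ in $\{e:U_e\le p\}$ lies in $S$. Hence
$$\P_p(\sharp\kC(o)\ge n)\le\mathbf P(\sharp\kC(o)\ge n\,|\,\kE)\le2(1-\lambda)^n. $$
\end{proof}

\subsection{Slow pieces of a path}
From now on, $F$ is useful and has finite mean. In particular $a<b$. We let $\kC$ denote the ordinary cluster if $a=0$, and $\vec\kC$ if $a>0$. Fix $\eta\in(0,1)$ such that $p=F([a,a+\eta])$ is below the corresponding threshold, with $\eta\le a$ if $a>0$. Call $e$ open if $\tau_e\le a+\eta$. By Proposition~\ref{decay}, we can fix an integer $\ell\ge1$ such that for all $o$,
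\begin{equation}\label{ell}
\sum_{v:\,\dd(o,v)=\ell}\P(v\in\kC(o))\le\E[\sharp\kC(o);\,\sharp\kC(o)>\ell]\le\frac1{64}.
\end{equation}
Fix also $\theta\in(0,1/2]$ with $\vv(\ell)^\theta\le2$.

For a path starting at $w_0=x$, let $w_{i}$ be its first vertex after $w_{i-1}$ at distance $\ell$ from $w_{i-1}$, as long as there is one. The subpath from $w_{i-1}$ to $w_i$ is its $i$-th {\it piece}. Each piece has passage time at least $a\ell$. We call it {\it slow} if its passage time is at least $a\ell+\eta$.

\begin{lem}\label{pieces}
There is a random integer $n_x\ge1$ with $\E n_x\le3$ such that, for all $n\ge n_x$, every path from $x$ with $n$ pieces has at least $\theta n$ slow pieces.
\end{lem}
\begin{proof}
A piece that is not slow has only open edges. If $a>0$ it is also straight, because $a(\ell+1)\ge a\ell+\eta$. So it witnesses $w_i\in\kC(w_{i-1})$, and distinct pieces are edge-disjoint. We apply the BK inequality and sum over $w_n,\dots,w_1$ in this order, using \eqref{ell}. The probability that the assertion fails for a given $n$ is then at most
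$$\sum_{I\subset\{1,\dots,n\},\ \sharp I\le\theta n}\vv(\ell)^{\sharp I}\,64^{-(n-\sharp I)}\le2^n\,2^n\,8^{-n}=2^{-n}.$$
The smallest possible $n_x$ thus satisfies $\P(n_x>n)\le2^{1-n}$.
\end{proof}

Each piece, and the part of the path after the last piece, lies in a ball of radius $\ell$. So every path $\pi$ from $x$ satisfies
\begin{equation}\label{length0}
\sharp\pi\le\vv(\ell)\Big(1+n_x+\frac{\T(\pi)}{\theta\eta}\Big).
\end{equation}
Hence, almost surely, only finitely many paths from $x$ have passage time below any given bound. This property survives any change of finitely many weights, and it implies that optimal paths exist. We fix an enumeration of all paths and let $\gamma$ be the first element of $\O(x,y)$. Since $\E\T(x,y)\le N\E\tau_e$,
\begin{equation}\label{length}
\E\,\sharp\gamma\le CN .
\end{equation}

\subsection{Large weights near the optimal path}
\begin{lem}\label{harris}
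Let $D$ be a finite set of edges, and let $\kE_D$ be the event that $\gamma$ uses an edge of $D$. If $f\ge0$ is a non-decreasing function of $\{\tau_e\}_{e\in D}$, then $\E[f;\kE_D]\le\E[f]\,\P(\kE_D)$.
\end{lem}
\begin{proof}
Suppose that $\kE_D$ holds, and lower some weights in $D$. Write $\T'$ and $\gamma'$ for the new objects. If $\gamma'$ avoided $D$, we would have
$$\T(\gamma')=\T'(\gamma')\le\T'(\gamma)\le\T(\gamma)\le\T(\gamma').$$
Both paths would then be optimal in both configurations, which forces $\gamma=\gamma'$, a contradiction. So $\kE_D$ is decreasing in the weights on $D$. Apply the Harris inequality conditionally on the other weights.
\end{proof}

The next lemma is Kesten's linear variance bound (see \cite[Section 3.1]{ADH}) combined with a truncation.

\begin{lem}\label{conc}
$\E|\T(x,y)-\E\T(x,y)|=o(N)$ as $N\to\infty$.
\end{lem}
\begin{proof}
Let $M\ge a+1$, and let $\T^M$ and $\gamma^M$ refer to the weights $\tau_e\wedge M$. This truncation does not change which pieces are slow. So \eqref{length0} gives $\E\,\sharp\gamma^M\le CN$ with $C$ independent of $M$. Resampling $\tau_e$ raises $\T^M(x,y)$ by at most $M\mathbf 1_{\{e\in\gamma^M\}}$, and the Efron--Stein inequality gives ${\rm Var}(\T^M(x,y))\le CM^2N$. Moreover,
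$$0\le\T(x,y)-\T^M(x,y)\le\sum_{e\in\gamma^M}(\tau_e-M)_+ .$$
By the proof of Lemma~\ref{harris}, the event $\{e\in\gamma^M\}$ is decreasing in $\tau_e$. So the right side has mean at most $CN\E(\tau_e-M)_+$, and
$$\E|\T(x,y)-\E\T(x,y)|\le M\sqrt{CN}+2CN\,\E(\tau_e-M)_+ .$$
Divide by $N$, and let $N\to\infty$ and then $M\to\infty$.
\end{proof}

\section{Proof for the strict inequalities}
\subsection{From the means to the theorems}\label{sec31}
Let $A$ be a Borel set and $r\ge1$ an integer.

\begin{Def}\label{cross}
A path crosses the vertex $z$ if both of the following hold.
\begin{enumerate}
\item Every edge of $B(z,r)$ has weight in $A$.
\item The path has a subpath inside $B(z,2r)$, with all weights in $A$, whose endpoints $z^-,z^+$ satisfy $\dd(z,z^\pm)=r$ and $\dd(z^-,z^+)=2r$.
\end{enumerate}
We write $\kN_{A,r}$ for the number of vertices crossed by $\gamma$.
\end{Def}

The path need not visit $z$ itself. The main work of the paper is the next lemma.

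\begin{lem}\label{mean}
If $F(A)>0$, there is $c>0$ such that $\E\kN_{A,r}\ge cN$ for all large $N$.
\end{lem}

We first deduce the theorems. The passage from local configurations to \eqref{strict} follows \cite{BK93,Gor}. By Strassen's theorem \cite{Str} (see \cite[Section 2]{BK93}), if $\widetilde F$ is more variable than $F$, there are i.i.d.\ pairs $(\tau_e,\tilde\tau_e)$ with marginals $F$ and $\widetilde F$ such that
$$\mu(\tau_e):=\E[\tilde\tau_e|\tau_e]\le\tau_e\quad\text{almost surely}.$$

\begin{proof}[Proof of Theorem~\ref{thm2} assuming Lemma~\ref{mean}]
The means differ, so the set $A=\{s:\mu(s)\le s-\beta\}$ has $F(A)>0$ for some $\beta>0$. The path $\gamma$ has at least $\kN_{A,1}/\vv(2)$ edges with weight in $A$. Hence
$$\E[\tT(x,y)|\tau]\le\sum_{e\in\gamma}\mu(\tau_e)\le\T(x,y)-\beta\,\kN_{A,1}/\vv(2),$$
and it remains to take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1} assuming Lemma~\ref{mean}]
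Suppose that $G$ admits detours. By Theorem~\ref{thm2} we may assume that the means agree, so that $\mu(\tau_e)=\tau_e$ almost surely. Since $\widetilde F\ne F$, there are $\beta\in(0,1)$ and a Borel set $A_0$ with $F(A_0)>0$ such that
$$\P(\tilde\tau_e\ge s+\beta\,|\,\tau_e=s)\ge\beta,\qquad\P(\tilde\tau_e\le s\,|\,\tau_e=s)\ge\beta\qquad(s\in A_0).$$
Take $t$ in the support of the restriction of $F$ to $A_0$, and put $\e=\beta/(4t+4)$. Choose $k\ge1$ such that every path of length $k$ has an $\e$-detour. Set
$$r=2k,\qquad\rho=\frac{\beta^{3k+1}}{16r},\qquad A=A_0\cap[t-\rho,t+\rho].$$

Condition on $\tau$, and let $z$ be crossed by $\gamma$. Subpaths of $\gamma$ are optimal, so $\T(z^-,z^+)\ge2r(t-\rho)$. Let $\alpha$ be a straight path from $z^-$ to $z^+$ through $z$. Let $\alpha_0$ consist of its $k$ edges following $z$, and let $\alpha_1$ be an $\e$-detour of $\alpha_0$. All three paths lie in $B(z,r)$, so their weights are in $A$.

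With conditional probability at least $\beta^{3k}$, we have $\tilde\tau_e\ge\tau_e+\beta$ on $\alpha_0\setminus\alpha_1$ and $\tilde\tau_e\le\tau_e$ on $\alpha_1\setminus\alpha_0$. The set $\alpha_0\setminus\alpha_1$ is not empty, so on this event
$$\tT(\alpha_0)-\tT(\alpha_1)\ge\sharp(\alpha_0\setminus\alpha_1)\big(t-\rho+\beta-(1+\e)(t+\rho)\big)\ge\beta/2 .$$
We always have $\tT(z^-,z^+)\le\tT(\alpha)-(\tT(\alpha_0)-\tT(\alpha_1))_+$. Therefore
\begin{equation}\label{gain}
\E[\tT(z^-,z^+)|\tau]\le2r(t+\rho)-\frac{\beta^{3k+1}}2\le\T(z^-,z^+)-\frac{\beta^{3k+1}}4 .
\end{equation}
Select at least $\kN_{A,r}/\vv(4r)$ crossed vertices at mutual distances greater than $4r$. Their subpaths of $\gamma$ are disjoint. We apply the triangle inequality along $\gamma$, using \eqref{gain} on these subpaths and $\mu(\tau_e)\le\tau_e$ elsewhere. This yields
$$\E[\tT(x,y)|\tau]\le\T(x,y)-\frac{\beta^{3k+1}}{4\vv(4r)}\,\kN_{A,r},$$
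and \eqref{strict} follows.

The converse is due to Gorski, and we recall the argument. Suppose that for some $\e>0$ there are arbitrarily long paths with no $\e$-detour. These paths are straight, and they are optimal whenever all weights lie in $[1,1+\e]$. Take $F$ uniform on $[1+\e/4,1+3\e/4]$ and $\widetilde F$ uniform on $[1,1+\e]$. Then $\E\T=\E\tT$ between their endpoints, so \eqref{strict} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3} assuming Lemma~\ref{mean}]
We use the perturbation argument of \cite[Section 3.1]{Nak}. Let $\hat\tau_e=\tau_e+\xi_e\mathbf 1_A(\tau_e)$, where the $\xi_e$ are independent fair $\{0,1\}$-valued coins. The law $\hat F$ of $\hat\tau_e$ has finite mean, its support has infimum $a$, and $\hat F(\{a\})\le F(\{a\})$. So $\hat F$ is useful. Theorem~\ref{thm2}, applied to the pair $(\hat F,F)$, gives $c>0$ such that $\E\hat\T(x,y)-\E\T(x,y)\ge2cN$ for large $N$. By Lemma~\ref{conc} for both laws, $\hat\T(x,y)-\T(x,y)\ge cN$ with probability tending to one. Finally, every $\pi\in\O(x,y)$ satisfies
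$$\sharp\{e\in\pi:\tau_e\in A\}\ge\hat\T(\pi)-\T(\pi)\ge\hat\T(x,y)-\T(x,y). $$
\end{proof}

\subsection{Proof of Lemma~\ref{mean}}\label{sec32}
Fix $A$ and $r$, and put $\delta=\eta\theta/(2\ell)\le1/4$. Let $L\ge1/\delta$ be a multiple of $\ell$ and let $M\ge1$. Both will be chosen below.

\begin{Def}
A vertex $u$ is black if the total weight of the edges of $B(u,2L)$ is at most $M$. A black vertex $u$ of $\gamma$ is a gate if $\gamma$ has a later vertex $v$ with the following properties, where $\gamma^-$ is the part of $\gamma$ from $x$ to $u$ and $\gamma^+$ is the part from $v$ to $y$.

\smallskip
(Gate--1) $\dd(u,v)=L$ and $\T(u,v)\ge(a+\delta)L$.

(Gate--2) $\dd(w,v)\ge L$ for all $w\in\gamma^-$, and $\dd(u,w)\ge L$ for all $w\in\gamma^+$.
\end{Def}

\begin{lem}\label{gates}
For each such $L$, there are $M\ge1$ and $c>0$ such that the expected number of gates is at least $cN$ for all large $N$.
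\end{lem}
\begin{proof}
We assume $N>L$.

\underline{Step 1} (Slow subpaths): The path $\gamma$ has $n\ge N/\ell-1$ pieces. For large $N$, Lemma~\ref{pieces} shows that at least $\theta n$ of them are slow with probability at least $1/2$. Gather the pieces into consecutive {\it blocks} of $L/\ell$ pieces, discarding the remainder. Call a block slow if a fraction at least $\theta/2$ of its pieces are slow. A slow block has endpoints within distance $L$ and passage time at least $(a+\delta)L$. If there are $S$ slow blocks, the number of slow pieces is at most $(S+1)L/\ell+\theta n/2$. It follows that, for large $N$,
\begin{equation}\label{S}
\E S\ge\frac12\Big(\frac{\theta N}{2L}-2\Big)\ge\frac{\theta N}{8L}.
\end{equation}

\underline{Step 2} (Maximal chords): A {\it chord} is a subpath of $\gamma$ with passage time at most $M$ whose endpoints are within distance $L$. We assign a vertex of $\gamma$ to each slow block. If the first vertex of the block is not black, we assign that vertex. Otherwise the block is a chord, since it is optimal and can be compared with a straight path. We then extend it to a chord that is maximal under inclusion, say from $u$ to $v$, and assign $u$.

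In the second case, $u$ is a gate provided that it is black. Indeed, suppose that a vertex $w\ne u$ of $\gamma^-$ had $\dd(w,v)\le L$. A straight path from $v$ to $w$ would lie in $B(u,2L)$, so $\T(w,v)\le M$, contrary to maximality. In the same way, $\dd(u,w)>L$ for every vertex $w\ne v$ of $\gamma^+$. Since $N>L$, we have $u\ne x$ or $v\ne y$. Taking for $w$ the vertex just before $u$ or just after $v$, we get $\dd(u,v)=L$. This proves (Gate--2), and (Gate--1) follows because the chord contains a slow block.

All chords starting at $u$ are contained in the longest one, which has passage time at most $M$. So each vertex is assigned to at most $1+M/(\delta L)\le2M$ blocks. If $W$ denotes the number of non-black vertices of $\gamma$, then
\begin{equation}\label{count}
\sharp\{\text{gates}\}\ge\frac S{2M}-W .
\end{equation}

\underline{Step 3} (Conclusion): Since $F$ has finite mean, as $M\to\infty$,
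$$q_M:=\sup_u\P(u\text{ is not black})\le\vv(2L)\,\P\big(\tau_e>M/\vv(2L)\big)=o(1/M).$$
By Lemma~\ref{harris} and \eqref{length},
$$\E W\le q_M\sum_u\P(\gamma\text{ uses an edge of }B(u,2L))\le q_M\,\vv(2L)\,CN .$$
For large $M$ this is at most $\theta N/(32LM)$. Now \eqref{S} and \eqref{count} give the lemma with $c=\theta/(32LM)$.
\end{proof}

Call a vertex $u$ {\it good} if $\gamma$ crosses some vertex of $B(u,L)$. The remaining sections show that a gate can be made good at bounded cost.

\begin{prop}\label{crucial}
There is a choice of $L$ such that, for every $M\ge1$, some $c>0$ satisfies
$$\P(u\text{ is good})\ge c\,\P(u\text{ is a gate})\qquad\text{for all }u,x,y.$$
\end{prop}

\begin{proof}[Proof of Lemma~\ref{mean} assuming Proposition~\ref{crucial}]
Take this $L$, and take $M$ from Lemma~\ref{gates}. A crossed vertex makes at most $\vv(L)$ vertices good. Hence, for large $N$,
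$$\vv(L)\,\E\kN_{A,r}\ge\sum_u\P(u\text{ is good})\ge c\,\E\,\sharp\{\text{gates}\}\ge c'N. $$
\end{proof}

\subsection{The resampled configuration}\label{sec33}
We first fix the constants. Choose $t$ in the support of the restriction of $F$ to $A$, with $t<b$ if possible. If it is not possible, then $t=b<\infty$ is an atom of $F$ and bel ongs to $A$. Take an integer $R\ge8r(t+1)/\delta$, so that $R\ge32r$, and a multiple $L\ge2R$ of $R\ell$. If $b<\infty$, we require in addition that
\begin{equation}\label{const}
R\ge\frac{\vv(r)}\kappa,\qquad\kappa L\ge4R(J+1),\qquad\text{where }\kappa=\frac\delta{12b},\quad J=\frac{12R}\kappa .
\end{equation}
Given $M$, set
$$(h,g)=\begin{cases}(M,\,1)&\text{if }b=\infty,\\ \big((b+t)/2,\,(b-t)/2\big)&\text{if }t<b<\infty,\\ (b,\,b-a)&\text{if }t=b,\end{cases}\qquad \e_1=\frac\delta4\wedge\frac g{3L}.$$
Each of the sets
$$I_1=[a,a+\e_1],\qquad I_2=\begin{cases}A\cap[t-\e_1,t+\e_1]&\text{if }t<b,\\ \{b\}&\text{if }t=b,\end{cases}\qquad I_3=[h,\infty)$$
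has positive $F$-measure. Let $q$ be the smallest of the three measures.

Suppose that $u$ is a gate. By a fixed rule, choose the vertex $v$ and a straight path $\sigma=(z_0,\dots,z_L)$ from $u$ to $v$. By (Gate--2) and the triangle inequality,
\begin{equation}\label{far}
\dd(z_i,\gamma^-)\ge i,\qquad\dd(z_i,\gamma^+)\ge L-i\qquad(0\le i\le L).
\end{equation}
The {\it patches} are the balls $B(z_{jR},r)$ for $1\le j<L/R$. The {\it road} $K$ is the union of $\sigma$ and the patches. It lies in $B(u,L)$, and by \eqref{far} it meets $\gamma^-\cup\gamma^+$ only in the vertices $u$ and $v$. An edge of $K$ that lies in no patch is called {\it light}. An edge of $B(u,2L)$ that lies in none of $K,\gamma^-,\gamma^+$ is called a {\it wall}.

\begin{Def}
A configuration $\tau^*$ is adapted to $\tau$ at $u$ if
$$\begin{cases}\tau^*_e\in I_1&\text{when $e$ is light},\\ \tau^*_e\in I_2&\text{when $e$ lies in a patch},\\ \tau_e^*\in I_3&\text{when $e$ is a wall and }\tau_e<h,\\ \tau^*_e=\tau_e&\text{otherwise}.\end{cases}$$
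We write $\T^*$ for its passage times.
\end{Def}

In an adapted configuration every wall has weight at least $h$, and only edges of $K$ can have become faster. We always assume that the weights of $\tau$ and $\tau^*$ lie between $a$ and $b$.

\begin{prop}\label{forcing}
If $u$ is a gate for $\tau$ and $\tau^*$ is adapted to $\tau$ at $u$, then every $\tau^*$-optimal path $\pi$ from $x$ to $y$ crosses one of the vertices $z_{jR}$ in the configuration $\tau^*$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{crucial} assuming Proposition~\ref{forcing}]
When $u$ is a gate, label each edge of $B(u,2L)$ by $1,2,3$ or $4$, according to the line of the last definition that applies to it. Fix one of the at most $4^{\vv(2L)}$ labellings $\Lambda$. Let $\kE_\Lambda$ be the event that $u$ is a gate for $\tau$ with this labelling. Obtain $\tau^*$ from $\tau$ by resampling independently the edges that $\Lambda$ labels $1$, $2$ or $3$. This set of edges is deterministic, so $\tau^*$ has the law of $\tau$. On $\kE_\Lambda$, the configuration $\tau^*$ is adapted with conditional probability at least $q^{\vv(2L)}$, and then $u$ is good for $\tau^*$. Thus
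$$\P(u\text{ is good})\ge q^{\vv(2L)}\,\P(\kE_\Lambda).$$
Summing over $\Lambda$ gives the claim with $c=(q/4)^{\vv(2L)}$.
\end{proof}

Two observations are common to both cases of Proposition~\ref{forcing}. The first is that the road saves time. We have
$$\T^*(\sigma)\le(a+\e_1)L+\frac LR\,2r(t+1)\le\Big(a+\frac\delta2\Big)L .$$
The weights on $\gamma^\pm$ are unchanged, so (Gate--1) gives
\begin{equation}\label{saving}
\T^*(x,y)\le\T(x,y)-\delta L/2 .
\end{equation}

The second concerns the shape of $K$. Call $\dd(u,w)$ the {\it level} of a vertex $w$. The $j$-th patch occupies levels $jR-r$ to $jR+r$, so the patches are disjoint. The only edges of $K$ leaving the $j$-th patch are
\begin{equation}\label{bridges}
\langle z_{jR-r-1},z_{jR-r}\rangle\quad\text{and}\quad\langle z_{jR+r},z_{jR+r+1}\rangle .
\end{equation}
A light edge $\langle z_i,z_{i+1}\rangle$ is the only edge of $K$ between levels $i$ and $i+1$. If $0\le s$ and $s+2R\le s'\le L$, then some $j$ satisfies $s<jR-r$ and $jR+r<s'$. A path in $K$ from $z_s$ to $z_{s'}$ must use both edges \eqref{bridges}, and between them it stays in the patch. Consequently,
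\begin{equation}\label{inK}
\text{a path in $K$ joining $z_s$ to $z_{s'}$, with $|s-s'|\ge2R$, crosses some $z_{jR}$.}
\end{equation}

\subsection{Proof of Proposition~\ref{forcing} for $b=\infty$}\label{sec34}
Here $h=M$. Since $u$ is black, if $\pi$ used a wall we would have $\T^*(\pi)\ge\T(\pi)-M+h\ge\T(x,y)$, contrary to \eqref{saving}. So $\pi$ uses no wall. By \eqref{saving} again, it uses an edge of $K$.

Take a maximal subpath of $\pi$ in $K$ containing this edge. Each of its endpoints is either $x$, or $y$, or an endpoint of an edge of $\pi$ outside $K$. Such an edge lies in $B(u,2L)$ and is not a wall, so it belongs to $\gamma^-\cup\gamma^+$. In all cases the endpoint lies on both $K$ and $\gamma^-\cup\gamma^+$. The subpath therefore joins $u=z_0$ to $v=z_L$, and \eqref{inK} applies.\qed

\subsection{Proof of Proposition~\ref{forcing} for $b<\infty$}\label{sec35}
Now the walls can be crossed, and $\pi$ may join or leave the road anywhere. We show that it still follows the road over two full periods. Call $z_i$ {\it central} if $\kappa L\le i\le L-\kappa L$.

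\smallskip
\underline{Step 1} ($\pi$ visits at least $\kappa L$ central vertices): By \eqref{saving}, $\T(\pi)-\T^*(\pi)\ge\delta L/2$. Only edges of $K$ have become faster, each by at most $b$. So $\pi$ uses at least $\delta L/(2b)=6\kappa L$ edges of $K$. By \eqref{const}, at most $\vv(r)L/R\le\kappa L$ of them lie in patches. Hence $\pi$ visits at least $5\kappa L$ vertices of $\sigma$. At most $2(\kappa L+1)\le4\kappa L$ of these are not central.

\smallskip
\underline{Step 2} (A subpath made of road and walls): We claim that $\pi$ has a subpath $\pi'$ joining some $z_s$ and $z_{s'}$, with $|s-s'|\ge2R$, in which every edge is in $K$ or is a wall.

List the central vertices of $\pi$ in the order in which they are visited, and split the list into consecutive groups of $2R+1$, discarding the remainder. There are at least $\kappa L/(6R)$ groups, and they span disjoint subpaths of $\pi$. Since $\pi$ is optimal, the total time of these subpaths is at most $\T^*(\sigma)\le bL$. So one of them has time at most $6Rb/\kappa$. As $h\ge b/2$, it contains at most $J$ walls. It has a subpath $\pi_1$ from a central vertex $z_i$ to a vertex $z_{i'}$ with $|i-i'|\ge2R$.

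By \eqref{far}, an edge with an endpoint at distance less than $\kappa L$ from $z_i$ is not in $\gamma^-\cup\gamma^+$. It lies in $B(u,2L)$, so it is in $K$ or is a wall. If $\pi_1$ stays at distance less than $\kappa L$ from $z_i$, we may therefore take $\pi'=\pi_1$.

Otherwise, stop $\pi_1$ when its distance from $z_i$ is first at least $\kappa L$. The stopped path consists of at most $J$ walls and at most $J+1$ subpaths in $K$. By \eqref{const}, $\kappa L>3R(J+1)+J$, so one of these subpaths has endpoints at distance at least $3R$. A path in $K$ can leave a patch only from a vertex of $\sigma$. So the first and last vertices of $\sigma$ on this subpath are within distance $2r$ of its respective endpoints. They are at distance at least $3R-4r\ge2R$ from each other, and we let $\pi'$ be the part between them.

\smallskip
\underline{Step 3} (Comparison with $\sigma$): Reversing $\pi'$ if necessary, assume $s<s'$. For $s\le i<s'$, put $c_i=a$ if $\langle z_i,z_{i+1}\rangle$ is light, and $c_i=t$ otherwise. Choose an edge $e_i$ of $\pi'$ between levels $i$ and $i+1$. Define the {\it excess} of $e_i$ to be $\tau^*_{e_i}-c_i$, and the excess of any other edge $e$ of $\pi'$ to be $\tau^*_e$.

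If $e_i\in K$, then $e_i$ is light exactly when $\langle z_i,z_{i+1}\rangle$ is, so its excess is at least $-\e_1$. If $e_i$ is a wall, its excess is at least $h-t\ge0$. On the other hand, $\pi'$ is optimal, so comparison with the part of $\sigma$ from $z_s$ to $z_{s'}$ shows that the excesses add up to at most $\e_1L$. Therefore
\begin{equation}\label{excess}
\text{every edge of $\pi'$ has excess at most }2\e_1L<g .
\end{equation}

\underline{Case 1} ($t<b$): A wall on $\pi'$ would have excess at least $h-t=g$. So $\pi'$ lies in $K$, and \eqref{inK} applies.

\underline{Case 2} ($t=b$): Walls and patch edges now have weight exactly $b$. Such an edge has excess at least $b-a=g$, unless it is some $e_i$ with $c_i=b$. By \eqref{excess}, each edge of $\pi'$ is thus either light or an $e_i$ with $c_i=b$. So every edge of $\pi'$ changes the level, and no two of them join the same pair of levels. It follows that the level increases at each step of $\pi'$.

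Choose $j$ with $s<jR-r$ and $jR+r<s'$. Then $\pi'$ uses both light edges \eqref{bridges}. Between them it goes from $z_{jR-r}$ to $z_{jR+r}$ along $2r$ edges, each of weight $b\in A$. Every vertex of this subpath is within distance $r$ of one of its endpoints, so the subpath lies in $B(z_{jR},2r)$. All edges of $B(z_{jR},r)$ have weight $b$ as well. Hence $\pi$ crosses $z_{jR}$.\qed

\smallskip
This proves Proposition~\ref{forcing}, and with it Lemma~\ref{mean} and Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3}.

\begin{thebibliography}{99}
\bibitem{AV} E. D. Andjel and M. E. Vares. First passage percolation and escape strategies. {\it Random Structures Algorithms} 47, 2015. arXiv:1207.3456.
\bibitem{ADH} A. Auffinger, M. Damron and J. Hanson. {\it 50 Years of First-Passage Percolation}. American Mathematical Society, 2017.
\bibitem{BK93} J. van den Berg and H. Kesten. Inequalities for the time constant in first-passage percolation. {\it Ann. Appl. Probab.} 3, 56--80, 1993.
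\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. {\it Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{Gor} C. Gorski. Strict monotonicity for first passage percolation on graphs of polynomial growth and quasi-trees. {\it Ann. Probab.} 52, 2024. arXiv:2208.13922.
\bibitem{Gri} G. Grimmett. {\it Percolation}, second edition. Springer, 1999.
\bibitem{Jac} A. Jacquet. Geodesics cross any pattern in first-passage percolation without any moment assumption and with possibly infinite passage times. arXiv:2310.04091.
\bibitem{Mar} R. Marchand. Strict inequalities for the time constant in first passage percolation. {\it Ann. Appl. Probab.} 12, 1001--1038, 2002.
\bibitem{Nak} S. Nakajima. Maximal edge-traversal time in First-passage percolation. arXiv:1605.04787.
\bibitem{Str} V. Strassen. The existence of probability measures with given marginals. {\it Ann. Math. Statist.} 36, 423--439, 1965.
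\bibitem{Van} H. Vanneuville. Exponential decay of the volume for Bernoulli percolation via stochastic comparison. {\it Ann. H. Lebesgue} 8, 2025.
\end{thebibliography}

\end{document}
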